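# Beyond the Felli–Schneider curve: sharp symmetry thresholds and sharp global rates for weighted fast diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonforte, Dolbeault, Muratori and Nazaret proved symmetry breaking in a family of Caffarelli–Kohn–Nirenberg inequalities beyond the Felli–Schneider curve. We embed their inequality in a one-parameter family and find the exact symmetry threshold of every member. As a consequence, we compute the optimal entropy–entropy production constant inside the symmetry breaking region, where it is given by the spectral gap. This holds for all weights in an explicit range of exponents, and for all exponents in an explicit range of weights. We also obtain the sharp weighted logarithmic Sobolev constant for all weights.

## 1. Introduction

### Setting

Let $d\ge2$, $\gamma<d$ and $\gamma-2<\beta<\frac{d-2}{d}\gamma$. As in [1], define $\alpha$, $n$ and $\eta>0$ by
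$$\alpha=1+\frac{\beta-\gamma}2,\qquad n=\frac{d-\gamma}{\alpha}>d,\qquad \eta(\eta+n-2)=\frac{d-1}{\alpha^2}.$$
Let $1-\frac1n\le m<1$, and put
$$\delta=\frac1{1-m}\ge n,\qquad p=\frac1{2m-1}=\frac{\delta}{\delta-2}.$$
Write $\|w\|_{r,\gamma}^r=\int_{\mathbb R^d}|w|^r|x|^{-\gamma}dx$. The inequality studied in [1] is
$$\|w\|_{2p,\gamma}\le C\,\|\nabla w\|_{2,\beta}^{\vartheta}\,\|w\|_{p+1,\gamma}^{1-\vartheta},\tag{CKN}$$
with $\vartheta$ fixed by scaling. *Symmetry holds* if the best constant equals the best constant among radial functions.

Let $\mathcal W$ be the set of nonzero nonnegative $w\in H^1_{\rm loc}(\mathbb R^d\setminus\{0\})$ with finite norm
$$\|\nabla w\|_{2,\beta}+\|w\|_{2p,\gamma}+\|w\|_{2p,\gamma-2\alpha}.$$
For $v=w^{2p}$, let $\mathfrak B=(\varepsilon+|x|^{2\alpha})^{-\delta}$ be the Barenblatt profile with the same mass $M=\|v\|_{1,\gamma}$. The entropy and the Fisher information are
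$$\mathcal F[v]=\frac1{m-1}\int\big(v^m-\mathfrak B^m-m\mathfrak B^{m-1}(v-\mathfrak B)\big)\frac{dx}{|x|^\gamma},\qquad \mathcal I[v]=\int v\,\big|\nabla v^{m-1}-\nabla |x|^{2\alpha}\big|^2\frac{dx}{|x|^\beta},$$
where $\sqrt v\,\nabla v^{m-1}$ means $-(p-1)\nabla w$. Let $\mathcal K$ be the best constant in $\mathcal I\ge\mathcal K\mathcal F$, and let
$$\mathcal K_\star=\tfrac{1-m}{m}(2+\beta-\gamma)^2 .$$
Symmetry holds in (CKN) if and only if $\mathcal K\ge\mathcal K_\star$; see [1], and [10] for the unweighted case.

### Previous results

- The main theorem of [1] states that symmetry is broken if $\eta<1$, that is, if $\gamma<0$ and $\beta>\beta_{\rm FS}(\gamma)$. The critical case $\delta=n$ is due to Felli and Schneider [11].
- Symmetry holds if $\eta\ge1$. This was proved by Dolbeault, Esteban and Loss [3] for $\delta=n$, and by the same authors with Muratori [4] for $\delta>n$. Dolbeault and Zuniga [5] treated the logarithmic limit.
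- Fan, Li and Zhang [6] recently proved that the same threshold governs the critical inequality with an $L^r$ gradient. They use an isoperimetric inequality which holds exactly when $\eta\ge1$.
- For $\eta<1$, the papers [1, 2] give $0<\mathcal K\le\eta\mathcal K_\star$, with no explicit lower bound. For the weighted fast diffusion flow they give $\mathcal F[v(t)]\le Ce^{-4\alpha^2\eta t}$, where $C$ depends non-explicitly on the initial datum. See [7, 8] for related work.

To my knowledge, the value of $\mathcal K$ was not known at any point of the symmetry breaking region.

### New results

Set $n_d=\max\{d+5,10\}$. For a real parameter $\rho$, consider
$$\mathcal J_\rho[w]=(p-1)^2\|\nabla w\|_{2,\beta}^2+4\alpha^2\,\frac{\rho\delta-n}{\delta-1}\,\|w\|_{p+1,\gamma}^{p+1}+4\alpha^2(1-\rho)\,\|w\|_{2p,\gamma-2\alpha}^{2p}.$$
Its coefficients are all nonnegative exactly when $n/\delta\le\rho\le1$.

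**Theorem 1.** *Let $n/\delta\le\rho\le1$. Under the constraint $\|w\|_{2p,\gamma}^{2p}=M$, the function $\mathfrak B^{m-1/2}$ minimizes $\mathcal J_\rho$ among radial $w\in\mathcal W$. It minimizes $\mathcal J_\rho$ among all $w\in\mathcal W$ if and only if $\rho\le\eta$, that is,*
$$\alpha^2\rho\,(\rho+n-2)\le d-1 .$$
*If $n\ge n_d$, the same is true for every $\rho\in(0,1]$.*

After optimizing over dilations, the case $\rho=1$ is the main theorem of [1] together with the equality of constants proved in [3, 4]. Our proof does not use these results. The cases $\rho<1$ give symmetry beyond the Felli–Schneider curve.

For example, the endpoint $\rho=n/\delta<1$ is the Caffarelli–Kohn–Nirenberg inequality with three weights
$$\|w\|_{2p,\gamma}\le C\,\|\nabla w\|_{2,\beta}^{\theta}\,\|w\|_{2p,\gamma-2\alpha}^{1-\theta},\qquad \tfrac1\theta=1+p\big(1-\tfrac n\delta\big).$$
Symmetry holds in it if and only if $\frac{d-\gamma}{\delta}\big(\frac{d-\gamma}{\delta}+d-2-\beta\big)\le d-1$.

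**Theorem 2.** *If $\eta\ge n(1-m)$, or if $n\ge n_d$, then*
$$\mathcal K=\min\{1,\eta\}\,\mathcal K_\star .$$
*In the remaining cases,*
$$\frac{n-2+\eta}{n-2+n(1-m)}\;\eta\,\mathcal K_\star\le\mathcal K\le\eta\,\mathcal K_\star .$$

I do not determine the exact value of $\mathcal K$ in these remaining cases.

For $\eta>1$, Theorem 2 corrects the assertion $\mathcal K>\mathcal K_\star$ in [1, Proposition 11] and [2, Theorem 1]. Dilated Barenblatt profiles rule it out; see Section 2.

By [2, Corollary 2], the entropy decays along the flow at the global rate $\frac m{1-m}\mathcal K$. Hence the sharp asymptotic rate of [1, Theorem 3] holds from time zero.

**Corollary 3.** *Let $\eta<1$, and assume $\eta\ge n(1-m)$ or $n\ge n_d$. Let $v$ be the solution, in the sense of [2], of*
$$v_t+|x|^\gamma\,\nabla\cdot\big[|x|^{-\beta}v\,\nabla(v^{m-1}-|x|^{2\alpha})\big]=0,$$
*with $v(0)$ lying between two Barenblatt profiles. Then*
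$$\mathcal F[v(t)]\le\mathcal F[v(0)]\,e^{-(2+\beta-\gamma)^2\eta\,t}\qquad\text{for all }t\ge0 .$$

In the limit $m\to1$ no restriction remains.

**Corollary 4.** *Let $d\pi$ be the probability measure proportional to $|x|^{-\gamma}e^{-|x|^{2\alpha}}dx$. For all admissible $(\beta,\gamma)$,*
$$\int|x|^{\gamma-\beta}|\nabla g|^2\,d\pi\ \ge\ \alpha^2\min\{1,\eta\}\int g^2\log\frac{g^2}{\int g^2d\pi}\,d\pi ,$$
*and the constant is optimal.*

### Method

We complete a square in the radial variable, in the manner of Bogomolny, and apply a sharp inequality on each sphere $|x|=\text{const}$. What remains is the integral of a closed one-form, as in Hilbert's invariant integral. The one-form is modelled on translated Barenblatt profiles in the possibly non-integer dimension $n$. The path of integration changes branch at one point, as in Sz.-Nagy's treatment of one-dimensional interpolation inequalities [12].

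Sharp spherical inequalities related to Lemma 8 appear in [13, 14]; we prove the version we need. Apart from classical facts, the proofs of Theorems 1 and 2 use one external result, due to Dolbeault and Esteban [9], which is stated in Section 4.

## 2. Reduction to one inequality

Put $k=d-1$, $s=|x|^\alpha$ and $\omega=x/|x|$. Let $d\omega$ be the uniform probability measure on $\mathbb S^k$, and $d\mu=s^{n-1}ds\,d\omega$. In terms of $P=v^{m-1}$, define
$$I_\rho=\int P^{-\delta}\Big[(P_s-2s)^2+\frac{\rho(\rho+n-2)}{k\,s^2}|\nabla_\omega P|^2\Big]d\mu,$$
$$E_\varepsilon=\int\Big[(\varepsilon+s^2)P^{-\delta}-\frac{\delta}{\delta-1}P^{1-\delta}+\frac{(\varepsilon+s^2)^{1-\delta}}{\delta-1}\Big]d\mu .$$
The last term is integrable because $2\delta>n+2$. Since $\partial_\varepsilon E_\varepsilon=\int[P^{-\delta}-(\varepsilon+s^2)^{-\delta}]d\mu$, the minimum $E=\min_{\varepsilon>0}E_\varepsilon$ is attained when the masses agree. Changing variables gives
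$$\frac{\mathcal I}{\mathcal K_\star\mathcal F}=\frac{I_\eta}{4E}.$$
This quotient is invariant under $P\mapsto L^2P(s/L,\omega)$, so $\mathcal K$ does not depend on $M$.

Call $P$ *regular* if it is smooth, positive, and equal to $1+s^2$ outside a compact subset of $(0,\infty)\times\mathbb S^k$.

**Density.** All our functionals are continuous on $\mathcal W$; for $\int v^m d\mu$ this follows from Hölder's inequality. We check that the functions $w$ with $P$ regular are dense.

By truncation we may assume that $w$ is bounded. Take standard radial cutoffs $\chi_R$ equal to $1$ on $1/R\le s\le R$. Then $\int w^2|\chi_R'|^2d\mu$ is at most
$$CR^{2-n}+CR^{2n/\delta-2}\Big(\int_{s>R}w^{2p}d\mu\Big)^{1/p}\longrightarrow0 .$$
After mollification, $w$ is therefore a limit of nonnegative smooth compactly supported functions $\varphi$. With $w_\star=(1+s^2)^{-1/(p-1)}$, the function $\varphi+(1-\chi_R+t\chi_R)w_\star$ has regular $P$. It tends to $\varphi$ as $t\downarrow0$ and $R\to\infty$.

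Expanding the square in $\mathcal I$ and integrating by parts, first for regular $P$, gives
$$\mathcal I[v]-\rho\,\mathcal K_\star\mathcal F[v]=\mathcal J_\rho[w]-\mathcal J_\rho[\mathfrak B^{m-1/2}].\tag{1}$$

The following inequality is proved in Sections 3–5.

**Proposition 5.** *Let $0<\rho\le1$. Assume* (a) *$\rho\ge n/\delta$, or* (b) *$n\ge n_d$. Then $I_\rho\ge4\rho E$ on $\mathcal W$.*

**Proof of Theorems 1 and 2.** We first show that $\mathcal K\le\min\{1,\eta\}\mathcal K_\star$.

For $v=L^{-n}(1+s^2/L^2)^{-\delta}$ the mass is fixed, and the three terms of $\mathcal J_\rho$ scale as $L^{2n/\delta-2}$, $L^{n/\delta}$ and $L^2$. If $\rho>1$, then $\mathcal J_\rho\to-\infty$ as $L\to\infty$. By (1), $\mathcal K\le\mathcal K_\star$.

For $\eta<1$ we use the test function of [1]. Let $P=P_0+t\varphi(s)\omega_1$, with $P_0=1+s^2$ and $\varphi\in C_c^\infty(0,\infty)$. The mass changes by $O(t^2)$, so $E=E_1+O(t^4)$. A Taylor expansion and an integration by parts give
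$$\lim_{t\to0}\frac{I_\eta}{4E}=\eta+\frac{\int P_0^{-\delta}(\varphi'-\eta\varphi/s)^2d\mu}{2\delta\int P_0^{-\delta-1}\varphi^2d\mu}.$$
For $\varphi=s^\eta\chi_R$ the last quotient tends to $0$. Hence $\mathcal K\le\eta\mathcal K_\star$.

Now $I_\eta\ge I_\rho$ when $\rho\le\eta$, and $I_\eta=I_\rho$ on radial functions. Theorem 1 follows from (1), Proposition 5 and the upper bound. The choice $\rho=\min\{1,\eta\}$ gives the first part of Theorem 2. If $\eta<n/\delta$, take $\rho=n/\delta$ and use $I_\eta\ge\frac{\eta(\eta+n-2)}{\rho(\rho+n-2)}I_\rho$. ∎

**Proof of Corollary 4.** Let $\rho=\min\{1,\eta\}$; then (a) holds for large $\delta$. Apply $I_\eta\ge4\rho E$ to $P=\delta+s^2-F$, where $F\in C_c^\infty(\mathbb R^d\setminus\{0\})$. The masses agree for $\varepsilon=\delta+b_\delta$ with $|b_\delta|\le\|F\|_\infty$.

Multiply by $\delta^\delta$ and let $\delta\to\infty$. Since $\delta^\delta P^{-\delta}\to e^{F-s^2}$, dominated convergence gives $b_\delta\to-\log\int e^Fd\pi$ and the inequality for $g=e^{F/2}$. The general case follows by truncation and cutoff as above.

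Optimality follows from $g=1+ts^\eta\omega_1$ with $t\to0$, and from $g=e^{ts^2/2}$ with $t\uparrow1$. ∎

It suffices to prove Proposition 5 for regular $P$. For fixed regular $P$, both sides are continuous in $\delta$, and (a) and (b) persist when $\delta$ increases. **From now on we assume $\delta>n$.**

## 3. A Legendre function

For $\nu\in\{d,n\}$, let $\Phi=\Phi_\nu$ be the solution, analytic on $(-1,\infty)$, of
$$(u^2-1)\Phi''+\nu u\Phi'=(\delta-1)(\delta-\nu)\Phi,\qquad\Phi(1)=1.\tag{2}$$
Explicitly, $\Phi={}_2F_1(\delta-1,\nu-\delta;\frac\nu2;\frac{1-u}2)$. For $\nu=d$, the classical formula for spherical functions on hyperbolic space reads
$$\Phi_d(\cosh r)=\int_{\mathbb S^k}(\cosh r-\omega_1\sinh r)^{1-\delta}d\omega.\tag{3}$$

**Lemma 6.** *There is $u_0\in(-1,1)$ such that $\psi=\Phi^{1/(\delta-1)}$ is an increasing diffeomorphism from $(u_0,\infty)$ onto $(0,\infty)$. The function $q=\psi'/\psi$ satisfies $q(1)=(\delta-\nu)/\nu$, and $q'<0$ wherever $u\ge0$.*

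*Proof.* On the maximal interval around $1$ where $\Phi>0$, equation (2) gives
$$|u^2-1|^{\nu/2}\,\Phi'(u)=(\delta-1)(\delta-\nu)\Big|\int_1^u|t^2-1|^{\nu/2-1}\Phi(t)\,dt\Big| .$$
Thus $\Phi'>0$ there, including at $u=1$ by (2). Also $\Phi'\ge c/u$ for large $u$, so $\Phi\to\infty$. Since $(1+u)^{-\nu/2}$ is not integrable at $-1$, the function $\Phi$ must vanish at some $u_0>-1$.

Next, (2) is equivalent to
$$(u^2-1)\big(q'+(\delta-1)q^2\big)+\nu uq=\delta-\nu .$$
This gives $q(1)$. Differentiating it gives $q'(1)<0$, and shows that at any zero $u\ge0$ of $q'$,
$$(u^2-1)q''=-2(\delta-1)uq^2-\nu q<0 .$$
At the zero nearest to $1$ on either side we would have $(u^2-1)q''\ge0$. So there is no such zero. ∎

Put $c_\nu=\delta-\nu+1$. For $B>0$ and $u=a/\sqrt B>-1$, define
$$Y_*(a,B)=B^{\frac{1-\delta}2}\Phi(u),\qquad X_*(a,B)=B^{-\frac\delta2}\Big(u\Phi+\frac{u^2-1}{\delta-1}\Phi'\Big),$$
$$j(a,B)=\frac{2}{\delta-2}\Big(BX_*-\frac{c_\nu}{\delta-1}\,aY_*\Big)=\frac{2B^{1-\delta/2}}{(\delta-1)(\delta-2)}\big[(\nu-2)u\Phi+(u^2-1)\Phi'\big].$$
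By (2), the square bracket has derivative $(\delta-2)c_\nu\Phi$. Direct differentiation then gives
$$\partial_aj=\frac{2c_\nu}{\delta-1}Y_*,\qquad\partial_Bj=-X_*,\tag{4}$$
$$(\partial_a+2a\partial_B)Y_*=-(\delta-1)X_*,\qquad2(a^2-B)\,\partial_BY_*=(\delta-1)(Y_*-aX_*).\tag{5}$$
For $\nu=d$ and $a>b\ge0$, formulas (3) and (5) show that
$$Y_*(a,a^2-b^2)=\int(a-b\omega_1)^{1-\delta}d\omega,\qquad X_*(a,a^2-b^2)=\int(a-b\omega_1)^{-\delta}d\omega.\tag{6}$$

The curve $\{Y_*=1,\ u>u_0\}$ is parametrized by $B\in(0,\infty)$. Write $a_\nu(B)$ and $X_\nu(B)$ for the values of $a$ and $X_*$ on it, so that
$$B=\psi^2,\qquad a_\nu=u\psi,\qquad X_\nu=\frac{u+(u^2-1)q}{\psi}.\tag{7}$$
Set $G_\nu(B)=\int_1^B(X_\nu-1)$. By (4), the function $j-\frac{2c_\nu}{\delta-1}a_\nu$ has derivative $-X_\nu$ along the curve. Integrating from $B=1$ and using $p-1=\frac2{\delta-2}$, we get
$$j-\frac{2c_\nu a_\nu}{\delta-1}=(p-1)(BX_\nu-c_\nu a_\nu)=(p-1)(\nu-2)-1-B-G_\nu(B).\tag{8}$$
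The second equality can be rewritten as
$$R_\nu:=c_\nu(a_\nu-1)=BX_\nu-1+\frac{\delta-2}2\int_1^BX_\nu .\tag{9}$$

**Lemma 7.**

1. *If $B\ge1$, then $0\le G_d(B)\le G_n(B)$.*
2. *If $0<B<1$, then $G_n(B)\ge0$ and $B-a_n^2\le\frac n\delta(1-a_n^2)$.*

*Proof.* From (7),
$$\frac{dX_\nu}{du}=\frac{1+uq+(u^2-1)(q'-q^2)}{\psi}.\tag{10}$$

*Part 2.* For $0\le u<1$ the derivative (10) is positive, and for $u<0$ we have $X_n<0$. So $X_n\le1$ for $B<1$, and hence $G_n\ge0$.

The second claim is equivalent to $\psi^{-2}\ge1+q(1)(1-u^2)$. For $u\ge0$, Lemma 6 gives
$$\psi^{-2}\ge e^{2q(1)(1-u)}\ge1+q(1)(1-u^2).$$
For $u_0<u<0$, use $\psi(u)\le\psi(0)$.

*Part 1.* By (6) and Jensen's inequality, $X_d\ge1$ for $B\ge1$. It remains to prove that $X_n>X_d$ for $B>1$. Below, primes on $a_\nu$, $X_\nu$ and $R_\nu$ denote derivatives in $B$.

For $B>1$, (7) gives $a_\nu>1$ and
$$a_\nu X_\nu-1=(u^2-1)(1+uq),\qquad BX_\nu-a_\nu=(u^2-1)\psi q>0,\qquad a_\nu'=\frac{a_\nu X_\nu-1}{2(BX_\nu-a_\nu)} .$$
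We claim that
$$X_d\le a_d,\qquad BX_d-a_d\le a_dX_d-1.\tag{11}$$
The first inequality says $(u^2-1)q\le u(\psi^2-1)$. It follows from $\psi^2-1\ge2\log\psi\ge2(u-1)q$.

The second says $\psi q\le1+uq$. Put $u=\cosh r$. Since $|\partial_r\log(\cosh r-\omega_1\sinh r)|\le1$, formula (3) gives $q\sinh r\le1$ and $\psi\le e^r=u+\sinh r$. This proves (11).

By (10), $X_\nu'(1)=\frac{\delta}{2(\delta-\nu)}$, so $X_n>X_d$ just to the right of $1$. Suppose that $B>1$ is the first point at which $X_n=X_d=:X$. Then $X_n'\le X_d'$ there. By (9), $R_n>R_d>0$. Since $0<c_n<c_d$, it follows that $1<a_d<a_n<BX$. Differentiating (9) gives
$$BX_\nu'+\tfrac\delta2X=R_\nu'=\tfrac12R_\nu K(a_\nu),\qquad K(a):=\frac{aX-1}{(a-1)(BX-a)} .$$
The function
$$\frac{d}{da}\log K=\frac1{BX-a}-\frac{X-1}{(a-1)(aX-1)}$$
is increasing on $(1,BX)$, and it is nonnegative at $a_d$ by (11). Hence $K(a_n)\ge K(a_d)>0$. This gives $X_n'>X_d'$, a contradiction. ∎

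## 4. Inequalities on the sphere

For a smooth positive function $P$ on $\mathbb S^k$, put
$$X=\int P^{-\delta}d\omega,\quad Y=\int P^{1-\delta}d\omega,\quad Z=\int P^{2-\delta}d\omega,\quad D=\int P^{-\delta}|\nabla P|^2d\omega .$$
In terms of $g=P^{1-\delta/2}$, these are $\|g\|_{2p}^{2p}$, $\|g\|_{p+1}^{p+1}$, $\|g\|_2^2$ and $(p-1)^2\|\nabla g\|_2^2$.

When $Y=1$, Jensen's inequality gives $\xi:=X-1\ge0$ and $\zeta:=1-Z\in[0,1)$. In that case we also set
$$Q=\frac Dk-(p-1)\zeta,\qquad\Sigma=kQ+p\zeta=D+c_0(Z-1),$$
where $c_0=(k-1)(p-1)-1$.

**Lemma 8.** *If $Y=1$ and $B\ge1$, then $\Sigma-B\xi\ge-G_d(B)$. In particular $\Sigma\ge\xi$.*

*Proof.* Minimize $D+c_0Z-BX$ over $g\in H^1(\mathbb S^k)$ with $Y=1$. The Gagliardo–Nirenberg inequality gives $X\le C(1+D)^{k/(2\delta-2-k)}$, and the exponent is less than $1$ because $\delta>k+1$. The embedding $H^1\subset L^{2p}$ is compact. So a nonnegative minimizer exists.

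By symmetric rearrangement we may take it to be a nonincreasing function of the polar angle $\theta$. It is smooth and positive by elliptic regularity and the strong maximum principle. Thus $P=P(\theta)$ with $P'\ge0$. If $P$ is constant, then $\Sigma-B\xi=0\ge-G_d(B)$. Assume that it is not.

Writing the Lagrange multiplier in terms of $a\in\mathbb R$, the Euler–Lagrange equation is
$$2P\Delta P=\delta|\nabla P|^2+(\delta-2k)P^2-2(\delta-k)aP+\delta B.\tag{12}$$
Put $f=P-a$, $\tau=\Delta f+kf$ and $N=f''-f'\cot\theta$. Then (12) reads
$$2P\tau=\delta\,(f'^2+f^2+B-a^2).$$
Differentiate this and use $k(f''+f)=\tau+(k-1)N$. This gives the first of the two identities
$$kP\tau'=P'\big[(\delta-k)\tau+\delta(k-1)N\big],\qquad(N\sin^k\theta)'=\tau'\sin^k\theta .$$
The second follows from the definitions. Since $N$ is bounded, we obtain $\int_0^\pi\tau'\sin^k\theta\,d\theta=0$ and
$$\tau'(\theta)=\frac{P'}{kP}\Big[(\delta-k)\tau(0)+\int_0^\theta\Big(\delta-k+\delta(k-1)\frac{\sin^kt}{\sin^k\theta}\Big)\tau'(t)\,dt\Big].$$

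This is a Volterra equation for $\tau'$. Its kernel is nonnegative, and bounded for $\theta$ away from $\pi$. The Neumann series shows that $\tau'=\tau(0)\,y$ with $y\ge(\delta-k)P'/(kP)$. Since $P'\ge0$ and $P'\not\equiv0$, the vanishing of $\int_0^\pi\tau'\sin^k\theta\,d\theta$ forces $\tau(0)=0$. Hence $\tau\equiv0$.

Therefore $P=a-b\cos\theta$ with $a>b>0$, and the equation gives $B=a^2-b^2$. By (6), $a=a_d(B)$ and $X=X_d(B)$. Multiplying (12) by $P^{-\delta}$ and integrating gives
$$(\delta-2)(D+c_0Z)=\delta BX-2c_d\,a .$$
By (8),
$$D+c_0Z-BX=(p-1)(BX-c_da)=c_0-B-G_d(B).$$
This says that $\Sigma-B\xi=-G_d(B)$ at the minimizer. ∎

We now quote [9, Theorem 1], on $\mathbb S^k$ with exponent $p+1>2$. Suppose that
$$\kappa:=\frac{p\,[\,4k-1-(k-1)^2(p-1)\,]}{(k+2)^2}>0,$$
and put $\sigma=\kappa/(p-1)$. Then every $g\in H^1(\mathbb S^k)$ with $\|g\|_{p+1}=1$ satisfies
$$\|\nabla g\|_2^2\ge\frac{k}{p-1+\kappa}\big(\|g\|_2^{-2\sigma}-\|g\|_2^2\big).\tag{13}$$
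In our setting $\kappa>0$, because $(k-1)(p-1)=2(d-2)/(\delta-2)<2$.

**Lemma 9.** *If $Y=1$, then $Q\ge0$. If moreover $n\ge n_d$, then $(n-2)Q\ge\xi^2/(1+\xi)$.*

*Proof.* By (13),
$$Q\ge\frac{p-1}{1+\sigma}\big[(1-\zeta)^{-\sigma}-1-\sigma\zeta\big]\ge0 .$$

Let $n\ge n_d$. We first check that $(n-2)\kappa\ge2p^2$. The quotient $\kappa/p^2$ decreases in $p$, and $p\le n_d/(n_d-2)$. So it is enough that
$$(n_d-2)\big[(4k-1)(n_d-2)-2(k-1)^2\big]-2n_d(k+2)^2\ge0 .$$
For $1\le k\le4$ the left side is $-36k^2+208k-160>0$. For $k\ge4$ it is $7k^2+14k-72>0$.

It follows that $\sigma=\kappa(\delta-2)/2\ge1$. The Taylor coefficients of $(1-\zeta)^{-\sigma}$ are then nondecreasing, so
$$(n-2)Q\ge(n-2)\,\frac\kappa2\,\frac{\zeta^2}{1-\zeta}\ge\frac{p^2\zeta^2}{1-\zeta}.\tag{14}$$

Suppose that $(n-2)Q<\xi^2/(1+\xi)$, and put $\ell=1-\frac k{n-2}\ge\frac1\delta$. From $\Sigma\ge\xi$ we get
$$p\zeta\ge\xi-kQ\ge\frac{\xi(1+\ell\xi)}{1+\xi},\qquad 1-\zeta\le1-\frac{\xi}{p(1+\xi)}=\frac{1+2\xi/\delta}{1+\xi}.$$
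Since $(1+\ell\xi)^2\ge1+2\xi/\delta$, the right side of (14) is at least $\xi^2/(1+\xi)$. This is a contradiction. ∎

From now on, $\psi$, $q$, $u_0$, $Y_*$, $X_*$ and $j$ refer to $\nu=n$. Define
$$H=\frac{\rho+n-2}{k}D+\Big(\frac{2(n-2)}{\delta-2}-\rho\Big)Z+2\Big(\rho-\frac{n-2}{\delta-1}\Big)aY+\big((1-\rho)a^2-B\big)X .$$

**Lemma 10.** *Under the hypotheses of Proposition 5, let $B>0$, $a/\sqrt B>u_0$ and $Y=Y_*(a,B)$. Then $H\ge j(a,B)$.*

*Proof.* The statement is invariant under $(P,a,B)\mapsto(tP,ta,t^2B)$. So we may assume $Y=1$, and then $a=a_n(B)$. Substituting $D/k=Q+(p-1)\zeta$ and using (8), we find
$$H-j=\rho\Sigma+\big((1-\rho)a^2-B\big)\xi+(1-\rho)(1-a)^2+\big(n-2-\rho(d-2)\big)Q+G_n(B).$$
The last three terms are nonnegative.

Suppose that $B\ge1$. Then $a^2\ge B$, and Lemmas 7 and 8 give
$$H-j\ge\rho(\Sigma-B\xi)+G_n\ge G_n-\rho\,G_d\ge0 .$$

Suppose that $B<1$ and (a) holds. Then $a^2<1$. By $\Sigma\ge\xi$ and Lemma 7,
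$$H-j\ge\big[\rho(1-a^2)-(B-a^2)\big]\xi\ge\big(\rho-\tfrac n\delta\big)(1-a^2)\,\xi\ge0 .$$

Suppose that $B<1$ and (b) holds. Using $\Sigma\ge\xi$ and $d<n$,
$$H-j\ge(1-\rho)\big[(a^2-1)\xi+(1-a)^2+(n-2)Q\big].$$
The minimum over $a$ of $(a^2-1)\xi+(1-a)^2$ is $-\xi^2/(1+\xi)$. Lemma 9 concludes the proof. ∎

## 5. Proof of Proposition 5

Let $P$ be regular. We regard $X,Y,Z,D$ as functions of $s$. Since $E\le E_\varepsilon$, it suffices to find one $\varepsilon>0$ with $I_\rho\ge4\rho E_\varepsilon$. This inequality is equivalent to
$$\int_0^\infty\mathcal L\,ds\ge\frac4{\delta-1}\int_0^\infty(\varepsilon+s^2)^{1-\delta}s^{n-1}ds,\tag{15}$$
where
$$\mathcal L=s^{n-1}\Big[\frac1\rho\int P^{-\delta}(P_s-2s)^2d\omega+\frac{\rho+n-2}{ks^2}D-4(\varepsilon+s^2)X+\frac{4\delta}{\delta-1}Y\Big].$$

For $s>0$ and $\lambda\in\mathbb R$, put
$$a=s^2+\lambda,\qquad B=a^2-4s^2(\lambda-\varepsilon)=(\lambda-s^2)^2+4\varepsilon s^2 .$$
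Then $B>0$ and $u=a/\sqrt B>-1$. So $Y_*$, $X_*$ and $j$ are smooth functions on the half-plane of points $(s,\lambda)$.

### Step 1. A closed one-form

We have
$$\partial_\lambda=\partial_a+(2a-4s^2)\partial_B,\qquad s\partial_s=2s^2(\partial_a+2a\partial_B)-2(a^2-B)\partial_B .$$
By (4) and (5),
$$\partial_\lambda j=\frac{2c_n}{\delta-1}Y_*+(4s^2-2a)X_*=-\frac2{\delta-1}(n-2+s\partial_s)Y_* .$$
Hence there is a smooth function $W(s,\lambda)$ on the half-plane with
$$dW=s^{n-3}j\,ds-\frac{2}{\delta-1}s^{n-2}Y_*\,d\lambda.\tag{16}$$

### Step 2. Completing the square

Let $\lambda=\lambda(s)$ be of class $C^1$ on an interval. Expanding $\int P^{-\delta}\big(P_s-2s-\rho\frac{P-a}s\big)^2d\omega\ge0$ gives
$$\frac1\rho\int P^{-\delta}(P_s-2s)^2d\omega\ge\frac2s\Big(\frac{aY'}{\delta-1}-\frac{Z'}{\delta-2}\Big)-4(Y-aX)-\frac\rho{s^2}(Z-2aY+a^2X).$$
Put $U=2s^{n-2}\big(\frac{aY}{\delta-1}-\frac Z{\delta-2}\big)$. Inserting the last inequality into $\mathcal L$ yields
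$$\mathcal L\ge U'+s^{n-3}H-\frac2{\delta-1}s^{n-2}Y\lambda' .$$
Suppose that the path satisfies
$$u>u_0\quad\text{and}\quad Y_*(s,\lambda(s))=Y(s).\tag{17}$$
Then Lemma 10 and (16) give
$$\mathcal L\ge\frac d{ds}\big[U+W(s,\lambda(s))\big].\tag{18}$$
It remains to choose $\varepsilon$ and a path satisfying (17).

### Step 3. The two branches

Let $h(s,\lambda)=\psi(u)/\sqrt B$, extended by $0$ where $u\le u_0$. Let $\bar P=Y^{-1/(\delta-1)}$. Then (17) is equivalent to $\bar Ph=1$.

Write $\lambda=s^2+2s\sqrt\varepsilon\tan t$ with $|t|<\pi/2$. Then
$$u=\frac{s}{\sqrt\varepsilon}\cos t+\sin t,\qquad h=\frac{\psi(u)\cos t}{2s\sqrt\varepsilon}.\tag{19}$$
For fixed $s$, the set $\{u>u_0\}$ is an interval $(t_-,\pi/2)$, and $h\to0$ at both of its ends.

Where $u<0$, we have $t<0$ and $u_t>0$, so $(\log h)_t=-\tan t+qu_t>0$. Where $u\ge0$, Lemma 6 gives
$$(\log h)_{tt}=-\sec^2t+q'u_t^2-qu<0 .$$
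Thus $h(s,\cdot)$ has exactly one critical point where it is positive. This point is its maximum; call the value $h_\varepsilon^{\max}(s)$. Every value in $(0,h^{\max}_\varepsilon(s))$ is taken exactly twice, with $\partial_\lambda h\ne0$ at both points.

### Step 4. Choice of $\varepsilon$ and of the path

By (19), $h^{\max}_\varepsilon(s)$ is continuous in $(\varepsilon,s)$, and $h_\varepsilon^{\max}(1)\to0$ as $\varepsilon\to\infty$. Evaluating (19) at a fixed $t$ with $\sin t>u_0$ gives
$$\bar P(s)\,h^{\max}_\varepsilon(s)\ge c\,\frac{1+s^2}{s\sqrt\varepsilon},$$
with $c>0$ independent of $s$ and $\varepsilon$. So $\min_s\bar Ph_\varepsilon^{\max}$ is attained and is continuous in $\varepsilon$. It tends to $\infty$ as $\varepsilon\to0$, and to $0$ as $\varepsilon\to\infty$. Fix $\varepsilon$ such that
$$\min_{s>0}\bar P(s)\,h_\varepsilon^{\max}(s)=1,$$
and let $s_0$ be a minimum point.

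We may assume that $s_0$ is the only minimum point. Indeed, the set of minimum points is compact. Choose $0\le\chi\in C_c^\infty(0,\infty)$ vanishing at $s_0$ and positive on the rest of this set. For $r>0$, the function $(1+r\chi)P$ is regular, admits the same $\varepsilon$, and has $s_0$ as its only minimum point. Once (15) is proved for it, we let $r\downarrow0$.

Let $\lambda(s)$ be the larger root of $\bar Ph=1$ for $s<s_0$, the unique root at $s_0$, and the smaller root for $s>s_0$. By the implicit function theorem, $\lambda$ is smooth away from $s_0$. It is continuous at $s_0$, because the roots stay bounded and the root at $s_0$ is unique. So (18) can be integrated across $s_0$.

### Step 5. The ends of the path

Near $0$ and near $\infty$ we have $\bar P=1+s^2$.

As $s\to0$, $h(s,\lambda)\to1/\lambda$ locally uniformly in $\lambda>0$. Hence $\bar Ph(s,\frac12)>1>\bar Ph(s,2)$ for small $s$, and the larger root lies in $(\frac12,2)$. By (16), both $U$ and $W(s,\lambda(s))-W(s,\varepsilon)$ are $O(s^{n-2})$.

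As $s\to\infty$ with $\lambda$ bounded,
$$\sqrt B=s^2+2\varepsilon-\lambda+O(s^{-2}),\qquad u=1+2(\lambda-\varepsilon)s^{-2}+O(s^{-4}),$$
and therefore
$$1/h=s^2+\varepsilon-(1+2q(1))(\lambda-\varepsilon)+O(s^{-2}).$$
For a large fixed $\Lambda$ and all large $s$, this gives $\bar Ph(s,-\Lambda)<1<\bar Ph(s,\Lambda)$. So the smaller root lies in $(-\Lambda,\Lambda)$. Both $U$ and $W(s,\lambda(s))-W(s,\varepsilon)$ are then $O(s^{n+2-2\delta})$.

All these boundary terms tend to $0$. On the line $\lambda=\varepsilon$ we have $u=1$ and $j=\frac{2(n-2)}{(\delta-1)(\delta-2)}(\varepsilon+s^2)^{2-\delta}$. Integrating (18), and then integrating by parts, we obtain
$$\int_0^\infty\mathcal L\,ds\ \ge\ \int_0^\infty\partial_sW(s,\varepsilon)\,ds=\frac{2(n-2)}{(\delta-1)(\delta-2)}\int_0^\infty\frac{s^{n-3}\,ds}{(\varepsilon+s^2)^{\delta-2}}=\frac4{\delta-1}\int_0^\infty\frac{s^{n-1}\,ds}{(\varepsilon+s^2)^{\delta-1}} .$$
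This is (15), and Proposition 5 is proved. ∎
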